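\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\var}{var}

\title{Near-Optimal Estimation of the Top Eigenvalue and the Sum\\ of Kernel Matrices by Entrywise Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kernel matrix of $n$ points in $\R^d$ has $n^2$ entries and is often too large to write down. Two of its basic statistics are the top eigenvalue and the sum of all entries. The fastest known algorithms that approximate them within a factor $1\pm\eps$ rely on kernel density estimation. For the Gaussian kernel and constant $\eps$, they take about $n^{1.173}$ and $n^{0.587}$ time, while the known lower bounds are $n$ and $\sqrt n$.

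We close both gaps. For the Gaussian kernel, we approximate the top eigenvalue in time $d\,n^{1+o(1)}/\eps^{10}$ and the sum in time $d\,n^{1/2+o(1)}/\eps^2$. The second bound is also near-optimal in $\eps$. For the Laplacian and exponential kernels, the $n^{o(1)}$ factors become polylogarithmic. Our approach builds on the entrywise sampling of Braverman, Krauthgamer, Krishnan and Sapir, which is guided by the $\ell_1$ norms of rows and columns. In a kernel matrix these norms are kernel densities, and we show how to sample according to them without computing them for most points.
\end{abstract}

\section{Introduction}

Many methods in machine learning and statistics represent points $x_1,\dots,x_n\in\R^d$ by their matrix $K$ of pairwise similarities. Common choices are the Gaussian kernel $K_{ij}=e^{-\|x_i-x_j\|_2^2}$, the exponential kernel $e^{-\|x_i-x_j\|_2}$ and the Laplacian kernel $e^{-\|x_i-x_j\|_1}$. (The bandwidth is arbitrary, since the points can be rescaled.) Forming $K$ takes quadratic time, although the input has size only $nd$.

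Backurs, Indyk, Musco and Wagner~\cite{BIMW} studied how quickly one can approximate the top eigenvalue $\lambda(K)$ and the sum $s(K)=\sum_{ij}K_{ij}$ to relative error $\eps$. Their algorithms, and the faster ones of Shah, Silwal and Xu~\cite{SSX}, use a data structure for kernel density estimation (KDE). In high dimension a KDE query costs a power of $n$, and this leaves a polynomial gap between the running times and the number of points that must be read. We show that this overhead can be avoided.

Our algorithms use the geometry of the points only through locality-sensitive hashing. We call $K\in[0,1]^{n\times n}$ a \emph{kernel matrix} if it is positive semidefinite (PSD) and has unit diagonal.

\begin{definition}\label{def:hash}
A matrix $K\in[0,1]^{n\times n}$ is \emph{$\Gamma$-hashable at cost $\Delta$}, for $\Gamma,\Delta\ge1$, if there is a random function $h$ on $[n]$ whose collision probabilities $p_{ij}=\PP(h(i)=h(j))$ satisfy
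\[
p_{ij}\ge K_{ij}/\Gamma\ \text{ whenever } K_{ij}\ge n^{-2},
\qquad
p_{ij}\le\Gamma\,(K_{ij}+n^{-2})\ \text{ for all } i,j,
\]
and drawing $h$, evaluating $h(i)$ and evaluating $K_{ij}$ each take time at most $\Delta$.
\end{definition}

We write $K_i$ for the $i$-th row of $K$, $K_W$ for the principal submatrix on a set $W$, and $\one$ for the all-ones vector. The notation $\tO(\cdot)$ hides factors polylogarithmic in $n/\eps$. High probability means at least $1-1/n$, and $n$ is assumed to exceed an absolute constant. Real arithmetic and sampling from standard distributions have unit cost.

\subsection{Main Results}

Our main result approximates the top eigenvalue in near-linear time.

\begin{theorem}\label{thm:eig}
Let $K$ be a kernel matrix that is $\Gamma$-hashable at cost $\Delta$, and let $0<\eps<1$. With high probability, a $(1\pm\eps)$-approximation of $\lambda(K)$ can be computed in time $\tO(\Delta\Gamma^5\,n/\eps^{10})$.
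\end{theorem}

We start from the sampling scheme of Braverman, Krauthgamer, Krishnan and Sapir~\cite{BKKS}, which extends that of Achlioptas, Karnin and Liberty~\cite{AKL}. It keeps an entry with a probability that grows with the $\ell_1$ norms of its row and column, and thereby bounds the row and column variances together. A kernel matrix satisfies $\sum_i\|K_i\|_1^2\le n\lambda(K)^2$, so their argument gives a spectral-norm sparsifier with $\tO(n/\eps^2)$ entries. However, the sampling probabilities are the densities of all $n$ points, which is the expensive task.

We keep the $\ell_1$ weights but never build a sparsifier. Instead, we run the power method and sample afresh in each iteration. For the entries of size about $1/k$, we select about $n/k$ rows and $n/k$ columns, which is few enough for hashing to list these entries between them in near-linear time.

The rows cannot be selected uniformly. Consider $k^2$ points with mutual similarity $k^{-2}$, and a center with similarity $1/k$ to each of them. The center changes the top eigenvalue by a constant factor, and a uniform sample misses it. Its row, however, has large $\ell_1$ norm. We show that weighting rows by their $\ell_1$ norms suffices in general. We also show that a few hash probes per row can toss a coin with the required bias, so that a probability has to be computed only for the rows that are selected.

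A second sampling scheme estimates the sum.

\begin{theorem}\label{thm:sum}
Let $K$ be a kernel matrix whose entrywise square root is $\Gamma$-hashable at cost $\Delta$, and let $0<\eps<1$. With high probability, a $(1\pm\eps)$-approximation of $s(K)$ can be computed in time
\[
\tO\Big(\frac{\Delta\Gamma^4\,n}{\eps^2\sqrt{s(K)}}\Big)\le\tO\big(\Delta\Gamma^4\sqrt n/\eps^2\big).
\]
\end{theorem}

\paragraph{Lower Bound.}
The following bounds show that the dependence on $n$ cannot be improved. Sampling lower bounds of this kind appear in~\cite{BIMW,SSX}; we include the short proof for completeness and claim no novelty for it.

\begin{theorem}\label{thm:lower}
Let $\eps\le1/10$, and consider any of the three kernels above with $d=1$. An algorithm that approximates $\lambda(K)$ within $1\pm\eps$ with probability $2/3$ must read $\Omega(n)$ points. One that approximates $s(K)$ must read $\Omega(\sqrt n/\eps^2)$ points, provided that $\eps\ge Cn^{-1/4}$ for a sufficiently large constant $C$.
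\end{theorem}

\subsection{Comparison to Previous Work}

Suppose that KDE queries of density at least $\mu$ can be answered in time about $\mu^{-p}$. The algorithms of~\cite{BIMW,SSX} then find the top eigenvalue in time $n^{1+p}\,\mathrm{poly}(1/\eps)$, and that of~\cite{SSX} finds the sum in time $n^{(1+p)/2}\,\mathrm{poly}(1/\eps)$. For the Gaussian kernel they use $p=0.173+o(1)$, due to Charikar, Kapralov, Nouri and Siminelakis~\cite{CKNS}. To our knowledge these are the best previous bounds; see Table~\ref{tab}. Our algorithms achieve the exponents that would correspond to $p=0$.

\begin{table}[t]
\centering
\caption{Running times for the Gaussian kernel, omitting factors of $d$, $n^{o(1)}$ and $\log(1/\eps)$.}\label{tab}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
\textbf{Top Eigenvalue} & \textbf{Sum of Entries} & \textbf{Reference}\\
\hline\hline
$n^{1.173}/\eps^{7.7}$ & $n^{0.66}/\eps^{4.16}$ & \cite{BIMW}\\
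$n^{1.173}/\eps^{3.173}$ & $n^{0.587}/\eps^{4}$ & \cite{SSX}\\
\hline
$n/\eps^{10}$ & $\sqrt n/\eps^2$ & Corollary~\ref{cor:gauss}\\
\hline\hline
$\Omega(n)$ & $\Omega(\sqrt n/\eps^2)$ & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\end{table}

Our bound for the sum is better in both $n$ and $\eps$. Our bound for the eigenvalue has two limitations. Its dependence on $\eps$ is worse, so for the Gaussian kernel it improves on~\cite{SSX} when $\eps\ge n^{-0.025}$. Also, the earlier algorithms return an approximate eigenvector, while ours returns only the value. Whether an eigenvector can be found in almost-linear time remains open.

Other subquadratic algorithms for kernel matrices assume a lower bound on all entries~\cite{BIKSZ}. Sampling algorithms for general matrices estimate eigenvalues with additive error $\eps n$ or $\eps\|K\|_F$~\cite{BDDMR,MWW}. This does not give relative error here, since $\lambda(K)$ may be constant while $\|K\|_F\ge\sqrt n$.

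We borrow several tools. Estimating kernel sums from hash collisions, and bounding the variance through triple collisions, is due to Charikar and Siminelakis~\cite{CS}. Splitting the entries into dyadic levels, and combining subsampling with hashing at each level, follows~\cite{CKNS}. Reducing the sum to a uniform sample of the points follows~\cite{BIMW}. Randomly sparsifying the iterate in every step is the principle of fast randomized iteration~\cite{LW}.

\subsection{Applications to Standard Kernels}

\paragraph{Application I: Laplacian and Exponential Kernels.}
These kernels are hashable with constant $\Gamma$, which gives the following in Section~\ref{sec:lap}.

\begin{corollary}\label{cor:lap}
For the Laplacian and exponential kernels, with high probability, $\lambda(K)$ can be $(1\pm\eps)$-approximated in time $\tO(dn/\eps^{10})$, and $s(K)$ in time $\tO(d\sqrt n/\eps^2)$.
\end{corollary}

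\paragraph{Application II: The Gaussian Kernel.}
Here $\Gamma=n^{o(1)}$, as we verify in Section~\ref{sec:gauss}.

\begin{corollary}\label{cor:gauss}
For the Gaussian kernel, with high probability, $\lambda(K)$ can be $(1\pm\eps)$-approximated in time $\tO(d\,n^{1+o(1)}/\eps^{10})$, and $s(K)$ in time $\tO(d\,n^{1/2+o(1)}/\eps^2)$.
\end{corollary}

\section{Entrywise Sampling of Kernel Matrices}

We prove Theorem~\ref{thm:eig} in Sections~\ref{sec:tools}--\ref{sec:proof}, Theorem~\ref{thm:sum} in Section~\ref{sec:sum}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. A \emph{step} is an operation taking time $\tO(\Delta)$, such as evaluating a hash function and looking up its bucket. For $k=1,2,4,\dots$, an entry has \emph{level} $k$ if it lies in $[1/k,2/k)$. We will need one concentration inequality.

\begin{theorem}[Matrix Bernstein, Theorem 1.6 of \cite{Tropp}]\label{thm:bern}
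Let $X_i$ be independent symmetric $n\times n$ matrices with $\E X_i=0$, $\|X_i\|_2\le1$ and $\|\sum_i\E X_i^2\|_2\le\sigma^2$. Then
\[
\PP\Big(\Big\|\sum_iX_i\Big\|_2\ge t\Big)\le2n\exp\Big(-\frac{t^2/2}{\sigma^2+t/3}\Big)\qquad\text{for all } t\ge0 .
\]
\end{theorem}

\subsection{Listing Entries and Sampling Rows}\label{sec:tools}

Until Section~\ref{sec:proof}, $A$ is a nonempty principal submatrix of $K$, and we are given a number $\Lambda\ge\lambda(A)$. For all index sets $I,J$ of $A$, Definition~\ref{def:hash} gives
\begin{equation}\label{eq:coll}
\sum_{i\in I,\,j\in J}p_{ij}\le\Gamma\big(\one_I^\top A\one_J+|I||J|/n^2\big)\le2\Gamma\Lambda\sqrt{|I||J|}.
\end{equation}

\begin{lemma}\label{lem:list}
Given $I,J$ and a level $k\le n^2$, all level-$k$ entries of $A$ in $I\times J$ can be listed with probability $1-n^{-3}$, in an expected $\tO\big(\Gamma k\,(1+|I|+|J|+\Gamma\Lambda\sqrt{|I||J|})\big)$ steps.
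\end{lemma}

\begin{proof}
Draw $\lceil5\Gamma k\ln n\rceil$ hash functions. For each one, place $I$ and $J$ in buckets and evaluate all colliding pairs. A level-$k$ pair has $p_{ij}\ge1/(\Gamma k)$, so it is missed with probability at most $n^{-5}$. The cost follows from~\eqref{eq:coll}.
\end{proof}

Let $d_i^{(k)}$ be the number of level-$k$ entries in row $i$ of $A$, and define
\[
w_i^{(k)}=\max\{1,\ d_i^{(k)}/k\}.
\]
The ratio $d_i^{(k)}/k$ is within a factor $2$ of the $\ell_1$ norm of the level-$k$ part of the row. The next lemma samples rows according to these weights, without knowing them.

\begin{lemma}\label{lem:rows}
Given a level $k\le n^2$ and $M\ge1$, in an expected $\tO(n+k)$ steps one can build a random data structure that determines numbers $\pi_i\in(0,1]$ and supports repeated \emph{draws}, with the following properties.
\begin{enumerate}
\item Conditioned on the data structure, a draw returns a fresh set $I$ that contains each row $i$ independently with probability $\pi_i$. It also returns $\pi_i$ for every $i\in I$.
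\item With probability $1-n^{-9}$, every row satisfies $\ 1/\pi_i-1\le k/(Mw_i^{(k)})$.
\item Over all the randomness, $\E|I|=O(\Gamma^4\Lambda^2Mn/k)$, and a draw takes an expected $\tO(\Gamma^4\Lambda^2Mn)$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the superscript $(k)$. A \emph{table} consists of a hash function $h$ and a set $B$ that contains each index independently with probability $1/k$, stored in buckets according to $h$. The table \emph{accepts} $i$ if some $j\in B$ has $h(j)=h(i)$ and $A_{ij}$ has level $k$. To \emph{probe} the table for $i$, we scan the bucket $h(i)$.

We first bound the probability $a_i$ that a random table accepts $i$. Let $N$ be the set of level-$k$ positions in row $i$, and let $X$ count the $j\in N\cap B$ with $h(j)=h(i)$. Then $\E X=\sum_{j\in N}p_{ij}/k$ lies between $d_i/(\Gamma k^2)$ and $3\Gamma d_i/k^2$. If $j$ and $j'$ both collide with $i$, then they collide with each other. Thus by~\eqref{eq:coll},
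\[
\E X^2\le\E X+\frac1{k^2}\sum_{j,j'\in N}p_{jj'}\le\E X+\frac{2\Gamma\Lambda d_i}{k^2}\le3\Gamma^2\Lambda\,\E X .
\]
Since $(\E X)^2/\E X^2\le\PP(X>0)\le\E X$ when $N\ne\emptyset$, we obtain in all cases
\begin{equation}\label{eq:accept}
\frac{d_i}{3\Gamma^3\Lambda k^2}\le a_i\le\frac{3\Gamma d_i}{k^2}.
\end{equation}

The data structure consists of $R=\lceil40k\ln n\rceil$ independent tables. Each set $B$ is generated in $O(1+|B|)$ steps by skipping geometrically distributed gaps. Let $f_i$ be the fraction of tables that accept $i$, and let $M'=\lceil6\Gamma^3\Lambda M\rceil$. In a draw, each row $i$ probes $M'$ tables chosen uniformly and independently, and tosses a coin of bias $\min\{1,M'/k\}$. It joins $I$ if some probed table accepts it or the coin succeeds. Hence
\[
\boxed{\ \pi_i=1-(1-f_i)^{M'}\big(1-\min\{1,M'/k\}\big).\ }
\]
For $i\in I$ we compute $f_i$ exactly by probing all $R$ tables. This proves Item 1.

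By a Chernoff bound, with probability $1-n^{-9}$ we have $f_i\ge a_i/2$ for all $i$ with $a_i\ge2/k$. Assume this event. The coin guarantees $1/\pi_i-1\le k/M'$, which proves Item 2 when $w_i\le6\Gamma^3\Lambda$. Otherwise $w_i=d_i/k$, and~\eqref{eq:accept} gives $a_i\ge2/k$ and $f_i\ge w_i/(6\Gamma^3\Lambda k)$. Then
\[
\frac1{\pi_i}-1\le\frac1{e^{M'f_i}-1}\le\frac1{M'f_i}\le\frac k{Mw_i}.
\]

For Item 3, note that $\sum_id_i/k\le\one^\top A\one\le\Lambda n$. By~\eqref{eq:accept},
\[
\E|I|\le\sum_iM'(1/k+a_i)\le4M'\Gamma\Lambda n/k .
\]
A draw makes at most $M'n+R|I|$ probes. By~\eqref{eq:coll}, probing one table for all rows scans at most $2\Gamma\Lambda n/k$ indices in expectation. So the expected number of scanned indices is at most $(M'+R)\cdot2\Gamma\Lambda n/k$, and the claimed cost follows.
\end{proof}

\subsection{A Numerically Dense Eigenvector}

The \emph{numerical sparsity} of a unit vector $v$ is $\|v\|_1^2$; see~\cite{BKKS}. We show that, at a small loss in the eigenvalue, one may pass to a submatrix whose top eigenvector has numerical sparsity comparable to its dimension. This submatrix is used only in the analysis.

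\begin{lemma}\label{lem:dense}
For every $0<\gamma\le1$ there are a nonempty index set $W$ and a nonnegative unit top eigenvector $v$ of $A_W$ such that
\[
\lambda(A_W)\ge n^{-\gamma}\lambda(A)\qquad\text{and}\qquad\|v\|_1^2\ge\gamma|W|/8 .
\]
\end{lemma}

\begin{proof}
Choose $W$ to maximize $\lambda(A_W)/|W|^\gamma$. Comparing with the full index set gives the first inequality. Since $A_W$ is nonnegative, it has a nonnegative unit top eigenvector $v$. Let $U=\{i\in W:v_i>2\|v\|_1/|W|\}$, so $|U|<|W|/2$. Let $v'$ be the restriction of $v$ to $W\setminus U$, and put $m=\|v'\|_2^2\le2\|v\|_1^2/|W|$. Since $v-v'$ is supported on $U$ and has norm at most $1$, the maximality of $W$ gives
\[
(1-2m)\,\lambda(A_W)\le(v-v')^\top A_W(v-v')\le2^{-\gamma}\lambda(A_W).
\]
This also holds if $U$ is empty. Therefore $2m\ge1-2^{-\gamma}\ge\gamma/2$.
\end{proof}

\subsection{Testing a Threshold}

\begin{lemma}\label{lem:test}
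Let $n^{-1/4}\le\eps\le1/100$ and $\theta>0$. There is a test that takes an expected $\tO(\Gamma^5\Lambda^2n/\eps^6)$ steps and, with probability at least $0.95$, answers ``small'' if $\lambda(A)\le\theta$ and ``large'' if $\lambda(A)\ge e^{2\eps}\theta$.
\end{lemma}

\begin{proof}
Set
\[
\gamma=\frac\eps{\ln n},\quad T=\Big\lceil\frac{3\ln n}\eps\Big\rceil,\quad L=\lceil3\log_2n\rceil,\quad
\tau=\frac\gamma{24\cdot10^6LT^2},\quad M=\Big\lceil\frac{2000\,T}\tau\Big\rceil .
\]
Let $\kappa$ be the least power of two that is at least $n/\tau$. Then $M=\tO(\eps^{-4})$, $\kappa\le\min\{n^2,Mn\}$, and there are at most $L$ levels $k\le\kappa$. Let $A^{(k)}$ be the level-$k$ part of $A$. Build the data structure of Lemma~\ref{lem:rows} for each of these levels.

Start from $y_0=\one$. Given $y_t$, do the following independently for each level $k\le\kappa$. Draw a row set $I_k$ by Lemma~\ref{lem:rows}. Draw a column set $J_k$ by keeping each $j$ independently with probability $\sigma_j^{(k)}$, defined below. List the level-$k$ entries in $I_k\times J_k$ by Lemma~\ref{lem:list}, and compute
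\[
\boxed{\ \sigma_j^{(k)}=\min\Big\{1,\frac{M\,y_t(j)}k\Big\},\qquad
y_{t+1}(i)=\frac1\theta\sum_{k:\,i\in I_k}\ \sum_{j\in J_k}\frac{A^{(k)}_{ij}\,y_t(j)}{\pi_i^{(k)}\sigma_j^{(k)}} .\ }
\]
Stop and answer ``large'' as soon as $\|y_t\|_1>100nT$. If this does not happen for any $t\le T$, answer ``small''.

\emph{Running time.} In every executed iteration, the conditional expectation of $|J_k|$ is at most $100MTn/k$. Combine Lemmas~\ref{lem:list} and~\ref{lem:rows}, using the Cauchy--Schwarz inequality for $\E\sqrt{|I_k||J_k|}$. Each level of each iteration then takes an expected $\tO(\Gamma^5\Lambda^2MTn)$ steps. There are at most $LT$ of these, which gives the stated bound.

With probability $1-o(1)$, no listing misses an entry and Item 2 of Lemma~\ref{lem:rows} holds at every level. We therefore fix such data structures and analyze the process with exact listing, continued for all $T$ iterations.

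\emph{The case $\lambda(A)\le\theta$.} Entrywise, $\E[y_{t+1}\mid y_t]\le Ay_t/\theta$. Thus $\E\|y_t\|_1\le\one^\top(A/\theta)^t\one\le n$. By Markov's inequality and a union bound, the answer is ``large'' with probability at most $1/100$.

\emph{The case $\lambda(A)\ge e^{2\eps}\theta$.} Take $W$ and $v$ from Lemma~\ref{lem:dense}, and write $\mu=\lambda(A_W)$. Then $\mu\ge e^\eps\theta$ and $\mu\ge1$. We follow only a part of the mass of $y_t$. Let $G^{(k)}$ retain those entries $(i,j)\in W\times W$ of $A^{(k)}$ for which
\begin{equation}\label{eq:keep}
\tau v_i\le w_i^{(k)}v_j .
\end{equation}
Let $G=\sum_{k\le\kappa}G^{(k)}$ and $D=A_W-G$. Both matrices are nonnegative.

The discarded part $D$ is small. At level $k$, the entries of row $i$ that violate~\eqref{eq:keep} contribute at most $d_i^{(k)}\cdot(2/k)\cdot\tau v_i^2/w_i^{(k)}\le2\tau v_i^2$ to $v^\top Dv$. The entries below $1/\kappa$ contribute at most $\|v\|_1^2/\kappa\le\tau$ in total. Hence $v^\top Dv\le3\tau L$. Since $0\le D^\top v\le\mu v$ entrywise,
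\begin{equation}\label{eq:loss}
\|D^\top v\|_2^2\le\mu\,v^\top Dv\le3\tau L\mu .
\end{equation}

Define $z_0=\one_W$. Define $z_{t+1}$ from $z_t$ by the formula for $y_{t+1}$, with $G^{(k)}$ in place of $A^{(k)}$ and $\mu$ in place of $\theta$. We use the same sets $I_k,J_k$ and the same probabilities $\pi_i^{(k)},\sigma_j^{(k)}$ as for $y_{t+1}$. By induction,
\begin{equation}\label{eq:dom}
y_t\ge(\mu/\theta)^tz_t\ge z_t\ge0 .
\end{equation}
Conditioned on the past, $z_{t+1}$ has mean $Gz_t/\mu$. As $0\le G\le A_W$ entrywise, we have $\|G\|_2\le\mu$, and so $\|\E z_t\|_2\le\sqrt{|W|}$. Let $Y_t=\langle v,z_t\rangle$. Then $Y_0=\|v\|_1\ge1$ and $|W|\le8Y_0^2/\gamma$.

We first bound the mean of $Y_T$. By~\eqref{eq:loss} and the choice of $\tau$,
\[
\E Y_t-\E Y_{t+1}=\frac{\langle D^\top v,\E z_t\rangle}\mu\le\sqrt{3\tau L|W|}\le\frac{Y_0}{1000\,T}.
\]
Therefore $\E Y_T\ge0.999\,Y_0$.

We next bound the variance. Condition on the past, write $z=z_t$, and fix a level $k$. Its contribution to $\mu Y_{t+1}$ is $\sum_{ij}c_{ij}\alpha_i\beta_j$. Here $c_{ij}=v_iG^{(k)}_{ij}z(j)$, while $\alpha_i=\one[i\in I_k]/\pi_i^{(k)}$ and $\beta_j=\one[j\in J_k]/\sigma_j^{(k)}$ are independent with mean $1$. We sum only over $j$ with $z(j)>0$. By Lemma~\ref{lem:rows} and~\eqref{eq:dom},
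\[
\var\alpha_i\le\frac k{Mw_i^{(k)}},\qquad\var\beta_j\le\frac k{Mz(j)} .
\]
The variance of the contribution equals
\[
\sum_i\var(\alpha_i)\Big(\sum_jc_{ij}\Big)^2+\sum_j\var(\beta_j)\Big(\sum_ic_{ij}\Big)^2+\sum_{ij}\var(\alpha_i)\var(\beta_j)\,c_{ij}^2 .
\]
We bound the three terms separately, using $G^{(k)}_{ij}\le2/k$.

The row term is where the $\ell_1$ weights are needed. By~\eqref{eq:keep},
\[
\var(\alpha_i)\sum_jc_{ij}\le\frac2M\sum_{j:\,G^{(k)}_{ij}\neq0}\frac{v_i}{w_i^{(k)}}\,z(j)\le\frac{2Y_t}{\tau M}.
\]
Summed over all levels, the row terms are at most $\frac{2Y_t}{\tau M}\,v^\top Gz\le\frac{2\mu Y_t^2}{\tau M}$.

For the column term, the Cauchy--Schwarz inequality and $\|v\|_2=1$ give
\[
\var(\beta_j)\Big(\sum_ic_{ij}\Big)^2\le\frac{k\,z(j)}M\sum_i\big(G^{(k)}_{ij}\big)^2\le\frac{2z(j)}M\sum_iG^{(k)}_{ij}.
\]
Summed over all levels, the column terms are at most $\frac2M\one_W^\top Gz$.

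In the last term, each nonzero summand is at most $4v_i^2z(j)/M^2$, and each pair $(i,j)$ belongs to only one level. These terms therefore total at most $4\|z\|_1/M^2$.

The levels are independent, so their variances add. We also have $\one_W^\top G\,\E z_t\le\mu|W|$, $\E\|z_t\|_1\le|W|$, and $0\le\E[Y_{t+1}\mid\text{past}]\le Y_t$. Put $\delta=2/(\tau M)$. Using $\mu\ge1$ and $\tau\le\gamma/24$, we get
\[
\E Y_{t+1}^2\le(1+\delta)\,\E Y_t^2+\frac{6|W|}M\le(1+\delta)\,\E Y_t^2+\delta Y_0^2 .
\]
Since $\delta T\le10^{-3}$, it follows that $\E Y_T^2\le(2e^{\delta T}-1)Y_0^2\le1.003\,Y_0^2$. Hence $\var Y_T\le0.005\,Y_0^2$. By Chebyshev's inequality, $Y_T\ge Y_0/2$ with probability at least $0.97$. In that case~\eqref{eq:dom} gives
\[
\|y_T\|_1\ge e^{\eps T}Y_T\ge n^3/2>100nT,
\]
and the answer is ``large''.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eig}}\label{sec:proof}

It suffices to obtain error $O(\eps)$ for $\eps\le1/100$. If $\eps<n^{-1/4}$, then $n/\eps^{10}>n^{3.5}$. In this case we can afford to form $K$ and compute $(\operatorname{tr}K^q)^{1/q}$ by repeated squaring, for a power of two $q=\Theta(\ln n/\eps)$. This value lies between $\lambda(K)$ and $n^{1/q}\lambda(K)$. Assume from now on that $\eps\ge n^{-1/4}$.

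Abort the test of Lemma~\ref{lem:test} when it exceeds $20$ times its expected time bound, and take the majority of $O(\log n)$ runs. The error probability is then at most $n^{-3}$. Binary search over the thresholds $\theta=e^{b\eps}$, for integers $b$, now estimates $\lambda(A)$ within a factor $e^{\pm3\eps}$ in $\tO(\Gamma^5\Lambda^2n/\eps^6)$ steps. It remains to reduce to $\Lambda=\tO(\eps^{-2})$.

Let $\Lambda_0=20\eps^{-2}\ln n$ and $\Lambda=7\Lambda_0$. Let $S$ contain each index independently with probability $r$. Since $K$ is PSD with unit diagonal, it is the Gram matrix of unit vectors $\phi_i\in\R^n$, and $\lambda(K_S)=\|\sum_{i\in S}\phi_i\phi_i^\top\|_2$. Apply Theorem~\ref{thm:bern} to $X_i=(\one[i\in S]-r)\phi_i\phi_i^\top$, with $\sigma^2=r\lambda(K)$. With probability $1-n^{-5}$,
\begin{equation}\label{eq:sub}
|\lambda(K_S)-r\lambda(K)|\le\eps\max\{r\lambda(K),\Lambda_0\}.
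\end{equation}

Start with $r=2^{-\lceil\log_2n\rceil}$. Draw $S$ and compute an estimate $\hat\lambda$ of $\lambda(K_S)$ as above, taking $\hat\lambda=0$ if $S$ is empty. If $\hat\lambda\ge2\Lambda_0$ or $r=1$, return $\hat\lambda/r$. Otherwise, double $r$ and repeat.

Initially $r\lambda(K)\le1$. By~\eqref{eq:sub}, the loop cannot continue past a rate with $r\lambda(K)\ge3\Lambda_0$. So every visited rate has $r\lambda(K)\le6\Lambda_0$, and the required bound $\lambda(K_S)\le\Lambda$ holds. If the loop stops with $r<1$, then $\lambda(K_S)\ge1.9\Lambda_0$. This forces $r\lambda(K)\ge\Lambda_0$, so~\eqref{eq:sub} is a relative-error bound. If it stops with $r=1$, then $K_S=K$. In both cases the output is $(1\pm O(\eps))\lambda(K)$, and the total number of steps is $\tO(\Gamma^5n/\eps^{10})$. \qed

\subsection{A Second Sampling Scheme}\label{sec:sum}

We now prove Theorem~\ref{thm:sum}. Write $s=s(K)$, so $n\le s\le n^2$. In this subsection, all hash functions are those for the entrywise square root of $K$, and $q_{ij}$ denotes their collision probabilities. The scheme finds an entry with probability roughly proportional to its value. One factor $\sqrt{K_{ij}}$ comes from hashing, and the other from a random split into groups, which limits the correlation between entries.

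\begin{lemma}\label{lem:trial}
Given $u$ with $s\le u\le n^2$, one can compute a random variable $Q$ with $\E Q=s$ and $\var Q=O(\Gamma^3u^2)$ in an expected $\tO(\Gamma n/\sqrt u)$ steps.
\end{lemma}

\begin{proof}
Let $\kappa$ be the least power of two that is at least $n^2/u$, so $\kappa\le2n$. The algorithm is as follows.
\begin{enumerate}
\item Let $S$ contain each index independently with probability $r=1/\sqrt u$.
\item Independently for each level $k\le\kappa$, set $g=\lceil\sqrt k\rceil$ and $X_k=0$. Assign the elements of $S$ independently and uniformly to $g$ groups, and draw an independent hash function for each group. Evaluate $K_e$ for each unordered pair $e$ of distinct indices that share both a group and a hash value. If $K_e$ has level $k$, draw fresh hash functions until the pair collides again. Let $N_e$ be the number of these draws, and add $gK_eN_e$ to $X_k$.
\item Choose $(i,j)\in[n]^2$ uniformly, and let $X_0=n^2K_{ij}\,\one[K_{ij}<1/\kappa]$. Output
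\[
\boxed{\ Q=n+X_0+2u\sum_{1\le k\le\kappa}X_k .\ }
\]
\end{enumerate}
A pair $e\subseteq S$ is found with probability $q_e/g$. Also $\E N_e=1/q_e$ and $\E N_e^2\le2/q_e^2$. Hence $\E Q=s$. Moreover, $\E X_0^2\le n^2s/\kappa\le u^2$.

Fix $S$. Let $Z=\sum_{i\ne j\in S}K_{ij}$, summed over ordered pairs, and let $Z_k$ be its level-$k$ part. For every $N\subseteq S$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sqrt}
\sum_{j\ne j'\in N}q_{jj'}\le\Gamma\sum_{j\ne j'\in N}\big(\sqrt{K_{jj'}}+n^{-2}\big)\le\Gamma|N|(\sqrt Z+1).
\end{equation}
Expand $\E[X_k^2\mid S]$ as a sum over two level-$k$ pairs $e,e'$, and recall that $q_e\ge\sqrt{K_e}/\Gamma\ge1/(\Gamma g)$. There are three cases.
\begin{itemize}
\item If $e=e'$, the term is at most $2gK_e^2/q_e\le6\Gamma K_e$. These terms total $O(\Gamma Z_k)$.
\item If $e=\{i,j\}$ and $e'=\{i,j'\}$ with $j\ne j'$, then both are found with probability at most $q_{jj'}/g^2$. The term is at most $(K_e/q_e)(K_{e'}/q_{e'})\,q_{jj'}\le2\Gamma^2q_{jj'}/k$. Apply~\eqref{eq:sqrt} to the set $N(i)$ of level-$k$ neighbors of $i$ in $S\setminus\{i\}$, and use $\sum_{i\in S}|N(i)|\le kZ_k$. These terms total at most $2\Gamma^3(\sqrt Z+1)Z_k$.
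\item If $e$ and $e'$ are disjoint, condition on each of them lying inside a group. The two groups coincide with probability $1/g$, and otherwise their hash functions are independent. The term is at most $K_eK_{e'}(1+1/(gq_{e'}))\le(1+\Gamma)K_eK_{e'}$. These terms total $O(\Gamma Z_k^2)$.
\end{itemize}
The levels are independent given $S$, so $\E[(\sum_{k\ge1}X_k)^2\mid S]=O(\Gamma^3(1+Z^2))$.

Since $K$ is PSD, $\|K_i\|_1=e_i^\top K\one\le\sqrt s$, and thus $\sum_i\|K_i\|_1^2\le s^{3/2}$. Expanding $Z^2$ into the same three cases and using $r^2s\le1$ gives
\[
\E Z^2\le2r^2s+4r^3\sum_i\|K_i\|_1^2+r^4s^2\le7 .
\]
This proves the variance bound.

Finally, consider the cost of one level, given $S$. Hashing takes $O(g+|S|)$ steps. By~\eqref{eq:sqrt}, the expected number of evaluated pairs is at most $\Gamma|S|(\sqrt Z+1)$. Each level-$k$ pair causes $(q_e/g)/q_e=1/g$ fresh draws in expectation, for a total of at most $kZ_k/g\le\sqrt\kappa\,Z$. Since $\E Z\le1$, $\E|S|^2\le2n^2/u$ and $\kappa\le2n^2/u$, the expected cost is $O(\Gamma n/\sqrt u)$ steps per level.
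\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Assume $\eps\le1/8$. Given $u\ge s$, average $O(\Gamma^3/\eps^2)$ copies of $Q$, aborting if this takes $20$ times its expected time bound. Take the median of $O(\log n)$ such averages. With probability $1-n^{-3}$, the result $\hat s$ satisfies $|\hat s-s|\le\eps u$.

Start with $u=n^2$. If $\hat s<u/4$, then $s\le3u/8$, so we halve $u$ and repeat. Otherwise $s\ge u/8$, and we return $\hat s=(1\pm8\eps)s$. The invariant $u\ge s$ holds throughout, so there are $O(\log n)$ rounds, each of $\tO(\Gamma^4n/(\eps^2\sqrt s))$ steps. Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Place the $i$-th point at $i\cdot n\in\R$. All off-diagonal entries are then at most $e^{-n}$, so $\lambda(K)=1+o(1)$. Moving one uniformly random point with $i\ge2$ onto $x_1$ makes $\lambda(K)\ge2$. Detecting this change requires $\Omega(n)$ reads.

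For the sum, move each point to the origin independently with probability $\rho$, where $\rho$ is either $1/\sqrt n$ or $(1+10\eps)/\sqrt n$. If $m$ points are moved, then $s(K)=n+m^2-m+o(1)$. Since $\eps\ge Cn^{-1/4}$, we have $m=(1\pm\eps/10)\rho n$ with probability $0.99$. Thus $s(K)\le2n(1+\eps/5)$ in the first case, and $s(K)\ge2n(1+8\eps)$ in the second. A $(1\pm\eps)$-approximation distinguishes the two. Each newly read point adds $O(\eps^2/\sqrt n)$ to the KL divergence between the two transcripts. By Pinsker's inequality, $\Omega(\sqrt n/\eps^2)$ reads are necessary.
\end{proof}

\section{Application I: Laplacian and Exponential Kernels}\label{sec:lap}

All three kernels are PSD. For each of them, the entrywise square root of $K$ is the same kernel on rescaled points. It therefore suffices to verify Definition~\ref{def:hash} for $K$ itself.

\begin{proof}[Proof of Corollary~\ref{cor:lap}]
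For the Laplacian kernel we use the random binning of Rahimi and Recht~\cite{RR}. Independently in each coordinate, draw a width $\delta$ with density $\delta e^{-\delta}$, and cut the line into intervals of length $\delta$ with a uniform shift. Hash a point to its cell. Two numbers at distance $t$ share an interval with probability
\[
\int_t^\infty(1-t/\delta)\,\delta e^{-\delta}\,d\delta=e^{-t}.
\]
Hence $p_{ij}=K_{ij}$, so $\Gamma=1$ and $\Delta=O(d)$.

For the exponential kernel, draw once a matrix $R$ with $m=O(\log^3n)$ rows and independent $N(0,1)$ entries, scaled by $\sqrt{\pi/2}/m$. Then $\E\|Rz\|_1=\|z\|_2$ for every $z$. By Gaussian concentration, with probability $1-n^{-3}$ all pairs satisfy $\|R(x_i-x_j)\|_1=(1\pm1/\ln n)\|x_i-x_j\|_2$. Apply random binning to $Rx_i$, computing this vector only when it is needed. Pairs at distance at most $2\ln n$ have $p_{ij}=e^{\pm2}K_{ij}$, and all other pairs have $p_{ij}\le e^2n^{-2}$. Thus $\Gamma=e^2$ and $\Delta=\tO(d)$. Now apply Theorems~\ref{thm:eig} and~\ref{thm:sum}.
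\end{proof}

\section{Application II: The Gaussian Kernel}\label{sec:gauss}

Hash functions whose collision probability is close to the Gaussian kernel go back to Andoni and Indyk~\cite{AI}, and were used for KDE in~\cite{CS,CKNS}. We derive the two-sided form that we need from random Fourier features~\cite{RR} and spherical cap hashing~\cite{AINR}. Together with Theorems~\ref{thm:eig} and~\ref{thm:sum}, the next lemma proves Corollary~\ref{cor:gauss}.

\begin{lemma}
After a random setup that takes $\tO(d)$ time and succeeds with probability $1-n^{-3}$, the Gaussian kernel matrix is $\Gamma$-hashable at cost $d\,n^{o(1)}$, where $\Gamma=\exp(O(\log^{3/4}n\,\log\log n))$.
\end{lemma}

\begin{proof}
Let $\nu=(\ln n)^{5/4}$, $m=\lceil(\ln n)^{3/4}\rceil$ and $\eta^2=4\nu/m$. In the setup, draw $F=O(\log^4n)$ independent vectors $\omega_a\sim N(0,(2/\nu)I_d)$. They define the unit vectors
\[
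\psi(x)=F^{-1/2}\big(\cos\langle\omega_a,x\rangle,\ \sin\langle\omega_a,x\rangle\big)_{a\le F}.
\]
Write $t_{ij}=\|x_i-x_j\|_2^2$. By Hoeffding's inequality, with probability $1-n^{-3}$ all pairs satisfy
\[
\rho_{ij}:=\langle\psi(x_i),\psi(x_j)\rangle=e^{-t_{ij}/\nu}\pm1/\nu .
\]

A \emph{cap hash} draws standard Gaussian vectors $g_1,g_2,\dots$ and maps $i$ to the first $a$ with $\langle g_a,\psi(x_i)\rangle\ge\eta$. A pair with inner product $\rho$ collides with probability $\PP(X\ge\eta\text{ and }Y\ge\eta)/\PP(X\ge\eta\text{ or }Y\ge\eta)$, where $X,Y$ are standard normals with correlation $\rho$. Here $\rho\ge-1/2$.

Write $X=aU+bV$ and $Y=aU-bV$, with $U,V$ independent standard normals, $a^2=(1+\rho)/2$ and $b^2=(1-\rho)/2$. The event in the numerator is contained in $\{aU\ge\eta\}$, and it contains $\{aU\ge\eta+1/\eta,\ |V|\le1/\eta\}$. By the standard Gaussian tail estimates, its probability is $\eta^{\pm O(1)}e^{-\eta^2/(1+\rho)}$. The denominator is $\eta^{\pm O(1)}e^{-\eta^2/2}$.

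Let $h$ be the concatenation of $m$ independent cap hashes. Then
\[
-\ln p_{ij}=\frac{m\eta^2}2\cdot\frac{1-\rho_{ij}}{1+\rho_{ij}}\pm O(m\log\eta)
=2\nu\tanh\frac{t_{ij}}{2\nu}\pm O(m\log\eta).
\]
For $t\le2\ln n$ we have $2\nu\tanh(t/2\nu)=t-O(t^3/\nu^2)=t-O(\sqrt{\ln n})$. For larger $t$, the left-hand side only increases. This gives both inequalities of Definition~\ref{def:hash} with $\Gamma=e^{O(m\log\eta)}$.

Finally, truncate each sequence $g_1,g_2,\dots$ after $O(\eta e^{\eta^2/2}\log n)=n^{o(1)}$ vectors, so that a fixed point remains uncovered with probability at most $n^{-4}$. Give each uncovered point a private label. This changes every $p_{ij}$ by at most $2mn^{-4}$, which is absorbed by doubling $\Gamma$. Drawing and evaluating $h$ now take $d\,n^{o(1)}$ time.
\end{proof}

\end{document}
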